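# A short proof of Kurahashi's classification of Lyndon interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurahashi proved that, of the 18 consistent normal extensions of S4 of finite height with Craig interpolation, 11 have uniform Lyndon interpolation and 7 lack Lyndon interpolation. He also proved that Craig, Lyndon, uniform and uniform Lyndon interpolation coincide for intermediate logics. We give a short proof of both results. One argument gives Lyndon interpolation for the modal and the intermediate logics together. A renaming argument then shows that, above Int or S4, uniform Lyndon interpolation is just the conjunction of uniform interpolation and Lyndon interpolation.

## 1. Statements and previous work

### Interpolation properties

A *logic* is a consistent intermediate logic or a consistent normal extension of S4. Let $\operatorname{sg}\varphi$ be the set of *signed variables* of $\varphi$: it contains $p^+$ if $p$ occurs positively in $\varphi$, and $p^-$ if $p$ occurs negatively. A *$\Sigma$-formula* is a formula $\varphi$ with $\operatorname{sg}\varphi\subseteq\Sigma$. A *$\Sigma$-consequence* of $\varphi$ is a $\Sigma$-formula $\sigma$ with $\vdash\varphi\to\sigma$.

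- **Lyndon interpolation (LIP).** If $\vdash\varphi\to\psi$, then $\varphi$ has an $(\operatorname{sg}\varphi\cap\operatorname{sg}\psi)$-consequence $\theta$ with $\vdash\theta\to\psi$.
- **Uniform Lyndon interpolation (ULIP).** For every finite set $\Pi$ of signed variables, every $\varphi$ has an $(\operatorname{sg}\varphi\setminus\Pi)$-consequence $\theta$ such that $\vdash\theta\to\psi$ whenever $\vdash\varphi\to\psi$ and $\operatorname{sg}\psi\cap\Pi=\emptyset$.

Craig interpolation (CIP) and uniform interpolation (UIP) are the same properties with signs ignored. Clearly ULIP implies LIP and UIP, and each of these implies CIP.

### The logics

We present each logic by its usual class of frames [1, 4]. A bound $\omega$ means no bound.

| Logic | Defining frames |
|---|---|
| Cl | the one-point poset |
| LS, LV, LP₂ | finite rooted posets of height at most 2 with at most $b$ maximal points, where $b=1,2,\omega$ respectively |
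| LC | finite chains |
| KC | rooted posets with a greatest point |
| Int | rooted posets |

The defining frames of the modal logic $\Gamma(\Lambda,m,n)$ are the finite preorders whose poset of clusters is a defining frame of $\Lambda$, whose final clusters have at most $m$ points, and whose other clusters have at most $n$ points.

By work of Maksimova (see [4]), the modal logics of finite height with CIP are the 18 named in Theorem A. We do not use this fact.

**Theorem A** (Kurahashi [6]). *Let $\Lambda$ range over* LS, LV, LP₂.

1. *The logics* $\mathrm{Triv}=\Gamma(\mathrm{Cl},1,0)$ *and* $\mathrm{S5}=\Gamma(\mathrm{Cl},\omega,0)$*, and the nine logics $\Gamma(\Lambda,m,1)$ with $m\in\{1,2,\omega\}$, have ULIP.*
2. *LIP fails in $\Gamma(\mathrm{Cl},2,0)$ and in every logic between $\Gamma(\mathrm{LP}_2,1,\omega)$ and $\Gamma(\mathrm{LS},1,2)$. This interval includes the six logics $\Gamma(\Lambda,1,n)$ with $n\in\{2,\omega\}$.*

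**Theorem B** (Kurahashi [6]). *For intermediate logics, CIP, LIP, UIP and ULIP are equivalent.*

### Previous work

Several modal cases were first settled by Maksimova [10, 11], Fitting [3] and Shimura [14]. For intermediate logics, the equivalence of CIP and UIP was already known [11]. So was LIP for the logics in the table other than LV. For LC it is due to Kuznets and Lellmann [7], who use cut elimination for linear nested sequents.

Kurahashi's is the only proof of the two full theorems that I know. Dvorkin [2] has since proved LIP for canonical modal logics preserved under bisimulation products, extending Marx's criterion for CIP [12]. This does not cover the nine logics $\Gamma(\Lambda,m,1)$, because products increase height.

### What is new

The first simplification is the following theorem, which I have not found in the literature.

**Theorem C.** *An intermediate logic or a normal extension of S4 has ULIP if and only if it has both LIP and UIP.*

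Its proof takes a few lines. It replaces the whole route by which [6] obtains ULIP for Int and KC: ULIP for Grz by signed layered bisimulations [5], a reduction of Grz.2 to Grz, and a transfer along Gödel's translation.

The second simplification is a common proof of LIP for the eleven modal and seven intermediate logics. Like [6] and [12], it places two models on a common frame. It differs from [6] as follows.

- One construction replaces the nine separate proofs for $\Gamma(\Lambda,m,1)$. It needs no count of modal depth and no case distinction between roots and final points.
- A one-line valuation replaces a sixteen-row table.
- Intermediate logics are treated directly, without modal companions. LIP for LC is proved rather than quoted.

Finally, one short argument gives all seven failures, without classifying formulas up to equivalence.

### Results used

Besides textbook Kripke semantics [1], we use two theorems, and only for Theorem B.

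- **Maksimova [9].** Every consistent intermediate logic with CIP is one of the seven in the table.
- **Pitts [13].** Int has UIP.

Neither concerns polarity, and both are also taken as known in [6]. No result of [5] or [6] is assumed.

## 2. Monotonicity and spans

We treat both languages at once. In the modal case, frames are preorders. **In the intuitionistic case, frames are posets, valuations take upsets as values, and $\Box\alpha$ simply means $\alpha$.**

The *cone* of a point $w$ is ${\uparrow}w=\{v:w\le v\}$. A *p-morphism* is a map $f$ with $f({\uparrow}w)={\uparrow}f(w)$ for all $w$. If a valuation is pulled back along $f$, then $w$ and $f(w)$ satisfy the same formulas.

Let $\bar\Sigma$ be $\Sigma$ with all signs reversed. For valuations on one frame, write $V\le_\Sigma V'$ if $V(p)\subseteq V'(p)$ for $p^+\in\Sigma$ and $V'(p)\subseteq V(p)$ for $p^-\in\Sigma$. This is equivalent to $V'\le_{\bar\Sigma}V$. Induction on formulas gives the usual monotonicity principle:

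**(M)** If $V\le_\Sigma V'$, then a $\Sigma$-formula true at a point under $V$ is true there under $V'$.

Let $x$ and $y$ be points of two models. A *$\Sigma$-span from $x$ to $y$* consists of a frame $W$, a point $r\in W$, and p-morphisms $f,g$ from $W$ to the two models, such that $f(r)=x$, $g(r)=y$, and the pulled-back valuations satisfy $V_f\le_\Sigma V_g$. This is the configuration in [6, Definition 3.6].

**Lemma 1.** *Let $\operatorname{sg}\varphi\cap\operatorname{sg}\psi\subseteq\Sigma$. Suppose there is a $\Sigma$-span from $x$ to $y$ whose frame validates $\varphi\to\psi$. If $x\models\varphi$, then $y\models\psi$.*

*Proof.* Define a valuation on $W$ by
$$w\in V(p)\iff\bigl(p^+\in\operatorname{sg}\varphi\text{ and }w\in V_f(p)\bigr)\ \text{ or }\ \bigl(p^-\in\operatorname{sg}\psi\text{ and }w\in V_g(p)\bigr).$$
In the intuitionistic case its values are upsets. We claim that
$$V_f\ \le_{\operatorname{sg}\varphi}\ V\ \le_{\operatorname{sg}\psi}\ V_g .$$
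The inclusions required for $p^+\in\operatorname{sg}\varphi$ and for $p^-\in\operatorname{sg}\psi$ hold by definition. If $p^-\in\operatorname{sg}\varphi$, the second alternative can hold only when $p^-\in\Sigma$, so $V(p)\subseteq V_f(p)$. If $p^+\in\operatorname{sg}\psi$, the first can hold only when $p^+\in\Sigma$, so $V(p)\subseteq V_g(p)$.

Now $\varphi$ holds at $r$ under $V_f$, hence under $V$ by (M). So $\psi$ holds at $r$ under $V$, hence under $V_g$. ∎

## 3. Lyndon interpolation

Let $L$ be one of the eleven logics of Theorem A(1) or one of the seven intermediate logics in the table. Suppose that $L\vdash\varphi\to\psi$ and that this implication has no Lyndon interpolant. Put $\Sigma=\operatorname{sg}\varphi\cap\operatorname{sg}\psi$, and restrict the language to the variables of $\varphi$ and $\psi$. We construct a span that contradicts Lemma 1.

### A saturated model

A point *realizes* a pair $(\Phi,\Psi)$ of sets of formulas if it satisfies every member of $\Phi$ and no member of $\Psi$. There is a model $U$ whose cones are defining frames of $L$ and which has the following two properties. In each, $\gamma$ is some finite conjunction from $\Phi$ and $\delta$ is some finite disjunction from $\Psi$.

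- **(S1)** If no point realizes $(\Phi,\Psi)$, then $L\vdash\gamma\to\delta$.
- **(S2)** If no point of ${\uparrow}u$ realizes $(\Phi,\Psi)$, then $u\models\Box(\gamma\to\delta)$.

For Int and KC, take the canonical model of prime theories. For KC each cone ${\uparrow}u$ has a greatest point. Indeed, if $\alpha$ holds somewhere above $u$, then $\neg\alpha\vee\neg\neg\alpha$ gives $u\models\neg\neg\alpha$. So the union of the theories above $u$ is consistent and extends to a point.

The other sixteen logics are *locally tabular*: in finitely many variables there are only finitely many formulas up to equivalence. To see this for a model of height at most 2, merge points of a cluster that satisfy the same variables, and then merge isomorphic final clusters. In an intuitionistic chain, merge points that satisfy the same variables. These p-morphisms leave a model of bounded size.

For these sixteen logics, let $U$ be the disjoint union of all models on defining frames, taken up to isomorphism. Since $\Phi$ and $\Psi$ may be taken finite, (S1) is completeness and (S2) is the definition of truth.

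### A bisimulation

Put $u\mathrel Zv$ if every $\Sigma$-formula true at $u$ is true at $v$, and every $\bar\Sigma$-formula true at $v$ is true at $u$. Equivalently, $u$ realizes the pair
$$T(v)=\bigl(\{\bar\Sigma\text{-formulas true at }v\},\ \{\Sigma\text{-formulas false at }v\}\bigr).$$
If $\gamma$ and $\delta$ are formed from $T(v)$ as above, then $\gamma\to\delta$ is a $\Sigma$-formula false at $v$. The next lemma is the standard saturation argument, with signs.

**Lemma 2.**

1. *There are points $x\mathrel Zy$ with $x\models\varphi$ and $y\not\models\psi$.*
2. *(Back) If $u\mathrel Zv$ and $v\le v'$, then $u'\mathrel Zv'$ for some $u'\ge u$.*
3. *(Forth) If $u\mathrel Zv$ and $u\le u'$, then $u'\mathrel Zv'$ for some $v'\ge v$.*

*Proof.* (1) Since there is no interpolant, (S1) gives a point $y$ that satisfies all $\Sigma$-consequences of $\varphi$ and refutes $\psi$. If no point satisfying $\varphi$ realized $T(y)$, then (S1) would give $\vdash\varphi\wedge\gamma\to\delta$ with $\gamma,\delta$ formed from $T(y)$. Then $\gamma\to\delta$ would be a $\Sigma$-consequence of $\varphi$ false at $y$.

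(2) Otherwise (S2), applied to $T(v')$, gives $u\models\Box(\gamma\to\delta)$. This $\Sigma$-formula then holds at $v$, although $\gamma\to\delta$ fails at $v'$.

(3) Exchange $\Sigma$ and $\bar\Sigma$ in the proof of (2). This replaces $Z$ by its converse. ∎

### Choosing the frame

**Lemma 3.** *If $x\mathrel Zy$, then there are a defining frame $W$ of $L$ with root $r$, and p-morphisms $f,g:W\to U$, such that $f(r)=x$, $g(r)=y$ and $f(w)\mathrel Zg(w)$ for all $w$.*

*Proof.* Each point of $W$ will be labelled by a pair in $Z$, and $f,g$ will be the two projections.

**Products: Triv, S5, Cl, KC, Int.** Take $W=Z\cap({\uparrow}x\times{\uparrow}y)$ with the product order. The projections are p-morphisms by back and forth. If both cones are single points, finite clusters or posets, then so is $W$. If they are posets with greatest points $s$ and $t$, then forth gives $s\mathrel Zv$ for some $v\ge y$, and back gives $s\mathrel Zt$. So $W$ has a greatest point.

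**Fans: $\Gamma(\Lambda,m,1)$, and $\Lambda$ itself with $m=1$, for $\Lambda=$ LS, LV, LP₂.** Call $R\subseteq I\times J$ *full* if it projects onto both $I$ and $J$. We use the following observation (compare [6, Lemma 4.5]).

> $(*)$ Let $k\in\{1,2,\omega\}$. A full relation between two finite sets of size at most $k$ has a full subrelation of size at most $k$.

The only case to check is a relation with at least three pairs between two 2-element sets. It omits at most one pair, so it contains one of the two disjoint bijections.

Each of ${\uparrow}x$ and ${\uparrow}y$ is the union of its root and at most $b$ final clusters, each of size at most $m$. The root may itself be final. Call final clusters $C\subseteq{\uparrow}x$ and $D\subseteq{\uparrow}y$ *linked* if $Z$ meets $C\times D$. In that case $Z\cap(C\times D)$ is full, by back and forth.

Linkage is also full. Given $u\in C$, forth gives $v\ge y$ with $u\mathrel Zv$. Choose a final point $v'\ge v$. Back gives $u'\mathrel Zv'$ with $u'\ge u$, so $u'\in C$. The argument for a given $D$ is symmetric.

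Now apply $(*)$ twice. Choose a full set of at most $b$ linked pairs $(C,D)$. For each chosen pair, choose a full relation $E_{C,D}\subseteq Z\cap(C\times D)$ of size at most $m$. Let $W$ have the sets $E_{C,D}$ as its final clusters, with one new root below them labelled $(x,y)$.

This is a defining frame of $L$. The map $f$ sends $E_{C,D}$ onto $C$ and $W$ onto ${\uparrow}x$, so it is a p-morphism. The same holds for $g$.

**Chains: LC.** Persistence gives one more property of $Z$:

> $(\dagger)$ If $u\le u'$, $v\le v'$, $u\mathrel Zv'$ and $u'\mathrel Zv$, then $u\mathrel Zv$.

Indeed, $\Sigma$-formulas pass from $u$ to $u'$ to $v$, and $\bar\Sigma$-formulas pass from $v$ to $v'$ to $u$.

Write $u^*$ for the next point after $u$ in its chain, with $u^*=u$ if $u$ is last. Suppose that $u\mathrel Zv$ and that $u,v$ are not both last. We claim that $Z$ contains another pair in $\{u,u^*\}\times\{v,v^*\}$.

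By symmetry assume $u^*\ne u$. Forth gives $u^*\mathrel Zv'$ with $v'\ge v$, which proves the claim unless $v'>v^*>v$. In that case back gives $u'\mathrel Zv^*$ with $u'\ge u$. Either $u'=u$, or $(\dagger)$ gives $u^*\mathrel Zv^*$. This proves the claim.

We can therefore walk inside $Z$ from $(x,y)$ to the pair of last points, skipping no point in either coordinate. The pairs visited form a finite chain $W$ whose projections are p-morphisms. ∎

Applying the definition of $Z$ to variables shows that $V_f\le_\Sigma V_g$ in Lemma 3. So the points $x,y$ of Lemma 2(1) are joined by a $\Sigma$-span whose frame validates $L$. Lemma 1 gives $y\models\psi$, a contradiction. We have proved:

**Proposition 4.** *The eleven logics of Theorem A(1) and the seven intermediate logics in the table have LIP.*

## 4. Uniform interpolants

Let $L$ have LIP. Fix $\varphi$ and $\Pi$, and put $\Sigma=\operatorname{sg}\varphi\setminus\Pi$. For ULIP it suffices to find a *strongest* $\Sigma$-consequence of $\varphi$. Indeed, if $\vdash\varphi\to\psi$ and $\operatorname{sg}\psi\cap\Pi=\emptyset$, then LIP gives a $\Sigma$-consequence of $\varphi$ that implies $\psi$.

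In a locally tabular logic, take the conjunction of the finitely many inequivalent $\Sigma$-consequences, as observed in [5]. With Proposition 4, **this proves Theorem A(1)**, and also ULIP for Cl, LS, LV, LP₂ and LC.

For Theorem C we combine UIP with the renaming that Lyndon [8] used to show that monotone formulas are equivalent to positive ones. See [2] for the modal version of his result.

*Proof of Theorem C.* Assume LIP and UIP. For each variable $p$ of $\varphi$ choose a fresh variable $p'$. Write $\alpha'$ for the result of priming the variables of $\alpha$. Put
$$\lambda=\bigwedge_{p^+\in\Sigma}\Box(p'\to p)\ \wedge\bigwedge_{p^-\in\Sigma}\Box(p\to p').$$
For every $\Sigma$-formula $\sigma$ we have
$$\vdash\sigma'\wedge\lambda\to\sigma. \tag{1}$$
To see this, apply (M) on the cone of a point satisfying $\lambda$. The implication is thus true in every model, so it is provable already in Int or S4.

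Let $\eta$ be a uniform interpolant of $\varphi'\wedge\lambda$ that eliminates the primed variables. Let $\theta$ be a Lyndon interpolant of
$$\varphi'\wedge\lambda\to\eta .$$
Then $\theta$ is a strongest $\Sigma$-consequence of $\varphi$:

- It is a $\Sigma$-formula. The formula $\eta$ has no primed variables, and the unprimed signed variables of $\varphi'\wedge\lambda$ are exactly those in $\Sigma$.
- Substituting $p$ for each $p'$ in $\vdash\varphi'\wedge\lambda\to\theta$ gives $\vdash\varphi\to\theta$.
- Let $\sigma$ be a $\Sigma$-consequence of $\varphi$. Then $\vdash\varphi'\to\sigma'$, so $\vdash\varphi'\wedge\lambda\to\sigma$ by (1). Hence $\vdash\eta\to\sigma$, and so $\vdash\theta\to\sigma$. ∎

*Proof of Theorem B.* By Maksimova's theorem it suffices to prove ULIP for the seven logics in the table. Only Int and KC remain. By Proposition 4 and Theorem C, it suffices that they have UIP. For Int this is Pitts's theorem. For KC we recall the standard reduction to Int.

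Let $\varepsilon(\alpha)$ be the conjunction of $\neg p\vee\neg\neg p$ over the variables of $\alpha$. It is a theorem of KC, and
$$\mathrm{KC}\vdash\alpha\quad\Longrightarrow\quad\mathrm{Int}\vdash\varepsilon(\alpha)\to\alpha .$$
Indeed, take a finite model whose root satisfies $\varepsilon(\alpha)$. All its maximal points agree on the variables of $\alpha$. Merging them is a p-morphism onto a model with a greatest point, so the root satisfies $\alpha$.

Let $\eta$ be a uniform interpolant in Int of $\varepsilon(\varphi)\wedge\varphi$ that eliminates a set $P$ of variables. Then $\mathrm{KC}\vdash\varphi\to\eta$. If $\mathrm{KC}\vdash\varphi\to\psi$ and $\psi$ has no variable in $P$, then
$$\mathrm{Int}\vdash\varepsilon(\varphi)\wedge\varphi\to(\varepsilon(\psi)\to\psi).$$
Hence $\mathrm{Int}\vdash\eta\to(\varepsilon(\psi)\to\psi)$, and so $\mathrm{KC}\vdash\eta\to\psi$. ∎

## 5. The seven failures

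*Proof of Theorem A(2).* Consider the following implications, the second of which is Kurahashi's:
$$\neg p\wedge\Diamond p\ \to\ \bigl(q\to\Box(p\vee q)\bigr), \tag{2}$$
$$p\wedge\Box(\Diamond p\to p)\ \to\ \Box\bigl(p\vee(\Diamond q\to q)\bigr). \tag{3}$$

Implication (2) belongs to $\Gamma(\mathrm{Cl},2,0)$, because its antecedent forces $p$ at the other point of the cluster. Implication (3) belongs to $\Gamma(\mathrm{LP}_2,1,\omega)$. Its antecedent forces $p$ throughout the current cluster, and every other accessible point is a final singleton, where $\Diamond q\to q$ holds.

In both cases a Lyndon interpolant $\theta$ would be a $\{p^+\}$-formula.

We write a chain of clusters from bottom to top, with each cluster in parentheses. Each digit is a point and gives the common truth value of $p$ and $q$ there. Formulas are evaluated at the leftmost point. For (2) and (3) respectively, consider
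$$(01)\ \equiv\ (001)\ \le\ (101)\ \equiv\ (10),$$
$$(1)(0)\ \equiv\ (1)(00)(0)\ \le\ (1)(10)(0)\ \equiv\ (10)(0).$$
In each line, the first $\equiv$ comes from the p-morphism that merges the points marked 0. The second comes from the p-morphism that merges the points marked 1. The middle step enlarges the valuation. So, by (M), if $\theta$ holds in the first model of a line, it holds in the last.

But the first model satisfies the antecedent, and the last refutes the consequent. Their frames validate $\Gamma(\mathrm{Cl},2,0)$ in the first line and $\Gamma(\mathrm{LS},1,2)$ in the second. Thus (2) has no Lyndon interpolant in $\Gamma(\mathrm{Cl},2,0)$, and (3) has none in any logic contained in $\Gamma(\mathrm{LS},1,2)$. ∎

This completes the proofs of Theorems A, B and C.

## 6. The auxiliary theorems of [6]

Two tools of [6] were not needed above, but both follow quickly.

**The $n$-IP criterion** [6, Theorem 3.7]. Let a modal logic $L$ be sound and complete for a class of models, and fix $n$. Assume that, for every finite $\Sigma$ and all points $x,y$ of these models, if all $\Sigma$-formulas of modal depth at most $n$ pass from $x$ to $y$, then there is a $\Sigma$-span from $x$ to $y$ whose frame validates $L$. Then $L$ has ULIP.

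To prove this, put $\Sigma=\operatorname{sg}\varphi\setminus\Pi$ and
$$\theta=\bigvee_{x\models\varphi}\ \bigwedge\{\Sigma\text{-formulas of depth at most }n\text{ true at }x\}.$$
Up to equivalence this is a finite formula, and it is a $\Sigma$-consequence of $\varphi$. If $y\models\theta$, there is such a span to $y$ from some $x\models\varphi$. By Lemma 1, $y\models\psi$ whenever $\vdash\varphi\to\psi$ and $\operatorname{sg}\psi\cap\Pi=\emptyset$.

**ULIP for Grz and Grz.2.** Both logics were already known to have LIP and UIP [11, 15], so Theorem C applies.
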